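# Error Mitigation by Local Symmetry Verification at a Cost Independent of System Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symmetry verification removes the leading effect of qubit relaxation and residual excitation from small variational experiments. In a large register, it either rejects almost every shot or stops reducing the error. We show that, for local observables of number-conserving circuits, both failures can be avoided in post-processing. Subtracting one connected correlator of the observable with the excitation number gives the first-order cancellation of symmetry verification at every system size. The remainder is quadratic in the error rate, and no method that sees only the output state can improve this order. When relaxation is the only number-changing process, higher correlators recover the post-selected value to any accuracy, provided the relaxation is uniform or weak. The number of measurements depends on the light cone of the observable and not on the number of qubits. No calibrated noise model, noise amplification or additional qubits are needed.

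---

Quantum processors without error correction rely on error mitigation to estimate expectation values [1]. One of the cheapest methods is symmetry verification (SV), which projects the output onto the known sector of a conserved quantity [2,3]. Sagastizabal *et al.* used it to lower the energy and state errors of a two-qubit variational quantum eigensolver about tenfold, and traced the gain to relaxation and residual excitation [4]. They left open whether verified observables remain accurate in larger systems. Recent Fermi-Hubbard experiments show the obstacle: the fraction of accepted shots falls as the system grows [5].

Several methods go beyond plain SV. Symmetry expansion reweights the symmetry sectors [6], and lossy events have been recycled in linear optics [7]. Closest to this work, Nigmatullin *et al.* introduced local filtering, which needs an encoding with local stabilizers, and an extrapolation based on correlations between syndromes and observables, whose shot count grows polynomially with system size [8]. Locality has also been used to reduce the cost of methods that learn or amplify the noise [9] or that use several copies of the state [10]. Recent symmetry-assisted schemes likewise need a noise model [11] or amplified noise [12]. To our knowledge, no earlier method obtains provable error suppression from a global symmetry alone at a cost independent of system size.

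Here we give such a method, which we call local symmetry verification (LSV). We first show that no global post-selection or reweighting can do this. We then bound the bias and sampling cost of LSV uniformly in the number of qubits, and show that its order of suppression is optimal. Finally, we extend it to spin symmetry, where it also cancels dephasing. All results are analytical and are proved in the Supplemental Material.

Consider $n$ qubits with excitation number $N=\sum_i n_i$, prepared in a computational state with $N=N_0$. The circuit has $D$ layers of gates on disjoint sets of qubits. A gate may be any channel whose Kraus operators commute with $N$, so dephasing and exchange-angle errors count as part of the gates. At each location $a=(i,t)$, meaning qubit $i$ after layer $t=0,\dots,D$, a noise channel acts with Kraus operators

$$
\sqrt{\gamma_a^\downarrow}\,\sigma^-,\qquad \sqrt{\gamma_a^\uparrow}\,\sigma^+,\qquad \mathrm{diag}\Big(\sqrt{1-\gamma_a^\uparrow},\sqrt{1-\gamma_a^\downarrow}\Big). \tag{1}
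$$

We call the first two jumps. The rates are unknown, may vary with $a$, and are at most $p$. This covers relaxation, heating, residual excitation ($t=0$) and readout flips ($t=D$).

The observable $O$ acts on a few qubits, commutes with $N$, and has $\|O\|\le1$. Examples are $Z_iZ_j$ and $(X_iX_j+Y_iY_j)/2$. A number-conserving gate, counted as the last layer, diagonalizes $O$, and all qubits are then read out. We write $\langle\cdot\rangle$ for the noisy average, $O_*$ for the value of $\langle O\rangle$ when all rates in Eq. (1) vanish, and $O^{(\mathrm{SV})}$ for the average conditioned on $N=N_0$.

Let $L(i)$ be the set of input qubits in the past light cone of output $i$, and let $L(o)$ be its union over the support of $O$. Form a graph on the qubits and one extra vertex $o$, joining two vertices when their sets $L$ intersect. Let $V$ be the largest number of qubits in a closed neighborhood, and define

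$$
\Delta=(D+1)V,\qquad \mu=p\Delta . \tag{2}
$$

Thus $\mu$ bounds the expected number of jumps near $O$. For nearest-neighbor gates and observables, $V\le4D+2$ on a chain and $V=\mathcal O(D^d)$ in $d$ dimensions, whatever $n$ is.

Global verification cannot scale. Let $\bar O$ be the mean of $m$ such observables read in the same shot, for example an energy per term. Suppose they split into $\chi$ groups, each with pairwise disjoint light cones. A post-selection with acceptance probability $P$, or a reweighting of shots by $w$ with $\langle w\rangle=1$, can shift $\langle\bar O\rangle$ by $s$ only if

$$
P\le e^{-ms^2/2\chi},\qquad \mathrm{Var}[w]\ge ms^2/\chi , \tag{3}
$$

respectively. When both kinds of jump occur, SV can fail even with unlimited data. Take an idle, half-filled register of $n=2m$ qubits, each flipped with probability $p$ at preparation. For $O=n_1$ on an initially empty qubit, $O_*=0$ and $\langle O\rangle=p$, while

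$$
O^{(\mathrm{SV})}\ge p-\sqrt{2\ln(m+1)/m}. \tag{4}
$$

A gain near $O$ is masked by a loss far away, and the benefit of SV vanishes as $n$ grows.

Distant jumps do, however, drop out of connected correlators. With $K=N_0-N$, define

$$
f(z)=\frac{\langle O z^{K}\rangle}{\langle z^{K}\rangle}=\sum_{j\ge0}g_j\,(z-1)^j . \tag{5}
$$

This is a counting-field ensemble [13], and its use here resembles the classical conversion between statistical ensembles by fluctuation corrections [14]. Writing $\delta X=X-\langle X\rangle$, our basic estimator is

$$
O^{(\mathrm{LSV})}=\langle O\rangle-\big\langle\delta O\,(\delta N)^2\big\rangle=g_0-g_1-2g_2 . \tag{6}
$$

A single jump of either sign has $K^2=1$, so the correlator subtracts its effect on $O$ once. The value of Eq. (6) is unchanged if $N$ counts only qubits within graph distance two of $o$, although that number is not conserved.

Our first result is that, for every $n$, every circuit and all rates at most $p$,

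$$
\big|O^{(\mathrm{LSV})}-O_*-b\big|\le31\mu^2 . \tag{7}
$$

Here $b$, given in Eq. (S6), is the first-order error that SV itself retains as $p\to0$ at fixed $n$. It vanishes if $\gamma_a^\downarrow-\gamma_a^\uparrow$ is the same for all qubits within each layer $t\ge1$. Preparation errors never contribute to it. Thus LSV cancels arbitrary residual excitation, arbitrary symmetric flips and uniform relaxation at first order, at every size.

In the example of Eq. (4), $O^{(\mathrm{LSV})}=3p^2-2p^3$ exactly. At $p=1.34\%$, the larger residual excitation reported in Ref. [4], this is a 25-fold reduction for all $n$. The reduction factor of SV tends to one.

Our second result concerns circuits in which relaxation is the only number-changing process, $\gamma_a^\uparrow=0$. Then $O^{(\mathrm{SV})}=f(0)$, and we use the truncated series

$$
O^{(k)}=\sum_{j=0}^k(-1)^jg_j . \tag{8}
$$

Suppose first that the rates depend only on the layer, in which case $O^{(\mathrm{SV})}=O_*$. Let $\Gamma<1$ be the probability that an excitation decays during the circuit, and let $\nu\le V$ be the number of input excitations in $L(o)$. For every $1\le R<1/\Gamma$,

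$$
\big|O^{(k)}-O_*\big|\le R^{-k-1}\left(\frac{1+\Gamma R}{1-\Gamma R}\right)^{\nu}. \tag{9}
$$

The convergence is exponential at any relaxation strength. For $\nu\Gamma\le1/2$, the error is at most $3(2\nu\Gamma)^{k+1}$. If the rates are instead arbitrary, but $\mu\le1/75$, then

$$
\big|O^{(k)}-O^{(\mathrm{SV})}\big|\le10\,(30\mu)^{k+1}. \tag{10}
$$

Our third result is that the coefficients can be estimated locally. For $0<\eta\le1$,

$$
N_{\mathrm{meas}}=\Big\lceil 2\eta^{-2}\ln\big[8(2eV)^k/\beta\big]\Big\rceil \tag{11}
$$

shots determine every $g_j$ with $j\le k$ to within $24\eta(30V)^j$, with probability at least $1-\beta$. The post-processing uses only the layout of the circuit.

It follows that Eq. (6) costs $\mathcal O[V^4\delta^{-2}\log(2V/\beta)]$ shots for statistical error $\delta$. For uniform relaxation with $\Gamma\le1/4$, choosing $R=2$ shows that

$$
(30V)^{\mathcal O(1+\nu\Gamma+\log(1/\delta))}
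$$

shots give total error $\delta$ with high probability. Post-selection needs on average $(1-\Gamma)^{-N_0}$ shots to accept even one. At fixed depth, filling and accuracy, a cost exponential in $n$ is therefore replaced by a constant.

When both kinds of jump occur, the quadratic order in Eq. (7) cannot be improved. There are two two-qubit circuits with unitary gates, rates at most $p$ and $b=0$ that have identical noisy outputs, but whose values of $O_*$ differ by at least $p^2/2$. Any method that sees only copies of the output, including multi-copy purification, errs by at least $p^2/4$ on one of them. The mechanism is the coherent mismatch studied by Koczor [15].

A larger symmetry detects more errors. Suppose the input is a product of singlets, the gates are unitary, and both the gates and $O$ commute with the total spin $(S_x,S_y,S_z)$. Let each location carry an arbitrary single-qubit channel within diamond norm $\varepsilon$ of the identity, and let the final measurements be ideal. For $\varepsilon\Delta\le1/30$,

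$$
\langle O\rangle-\tfrac12\sum_{\alpha=x,y,z}\big\langle\delta O\,(\delta S_\alpha)^2\big\rangle=O_*+\mathcal O(\varepsilon^2\Delta^2), \tag{12}
$$

with a universal constant. Dephasing, coherent single-qubit errors and unequal relaxation times now cancel as well.

These results have limits. The advantage over SV requires $n\gg V$. On the two-qubit circuit of Ref. [4] the two methods agree at first order, and we claim no gain there. Observables with long Jordan-Wigner strings have large $V$. Errors that respect the symmetry are not mitigated, and the noise channels at different locations are assumed independent. The constants are worst-case and not optimized, so the size at which LSV wins in practice remains to be measured.

In summary, the error cancellation that SV achieves on two qubits can be obtained for local observables on any number of qubits, with a bias and a sampling cost that do not grow with that number. The guarantee holds for each local number-conserving observable separately, and needs no positivity constraint. In this setting, verified data can be trusted for properties beyond the energy, once projection is replaced by connected correlators.

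---

# Supplemental material

## I. Light cones and notation

We repeatedly use a factorization property. Insert arbitrary single-qubit linear maps at some locations and measure operators on some outputs, leaving all other operations trace preserving. Suppose these objects fall into groups whose sets $L$ are disjoint from one group to another. Then the result is the product of the results for the separate groups. Indeed, operations outside the pasts of the objects can be deleted, from last to first, because they preserve the trace. The remaining circuits act on disjoint sets of qubits of a product input.

Give each location $(i,t)$ the set $L(i)$, and join locations to each other and to $o$ as before. In this location graph, a closed neighborhood contains at most $\Delta$ locations. Let $\mathcal A$ be the set of locations adjacent to $o$.

Let $K_a=1,-1,0$ record which operator of Eq. (1) acts at $a$. Since the gates conserve $N$,

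$$
K=\sum_aK_a
$$

in every shot. By factorization, groups of the variables $O,K_a$ with no edge between them are independent. The same holds for $O$ and the output bits in the qubit graph. A joint cumulant therefore vanishes unless its arguments form a connected set. This proves the locality statement below Eq. (6).

Write the channel at $a$ as $\mathrm{id}+\mathcal E_a$. Let $\mathcal J_a$ be its jump part, and let $G_a=\gamma_a^\downarrow n_i+\gamma_a^\uparrow(1-n_i)$. Comparing matrix elements gives

$$
\mathcal E_a=\mathcal J_a-\tfrac12\{G_a,\cdot\}+\mathcal R_a , \tag{S1}
$$

where

$$
\mathcal R_a(X)=-\tfrac14\Big(\sqrt{1-\gamma_a^\uparrow}-\sqrt{1-\gamma_a^\downarrow}\Big)^2(X-ZXZ).
$$

In diamond norm, $\|\mathcal J_a\|\le p$ and $\|\mathcal R_a\|\le p^2/2$. Hence $\|\mathcal E_a\|\le5p/2$.

## II. Limits of global verification

We use the coloring argument of Janson [16]. Let $Y_c$ be the centered sum of the $m_c$ independent terms in group $c$. Hölder's inequality and Hoeffding's lemma give

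$$
\big\langle e^{\lambda\,\delta\bar O}\big\rangle\le\prod_c\big\langle e^{\chi\lambda Y_c/m}\big\rangle^{1/\chi}\le\prod_ce^{\chi\lambda^2m_c/2m^2}=e^{\chi\lambda^2/2m}.
$$

By Jensen's inequality on the accepted shots, the left side is at least $Pe^{\lambda s}$. Taking $\lambda=ms/\chi$ proves the first part of Eq. (3). The same bound gives $\mathrm{Var}[\bar O]\le\chi/m$. Since $s=\langle\delta\bar O\,\delta w\rangle$ for a reweighting, Cauchy-Schwarz proves the second part.

For Eq. (4), let $\bar O$ be the mean occupation of the initially empty qubits, so that $\chi=1$. The numbers of gains and losses are independent and identically distributed on $m+1$ values. They therefore coincide with probability $P\ge1/(m+1)$. Equation (3) and permutation symmetry give Eq. (4). In this example the correlator in Eq. (6) is the third cumulant $p(1-p)(1-2p)$ of one bit, which gives $O^{(\mathrm{LSV})}=3p^2-2p^3$.

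## III. Relaxation and excitation at first order

We prove Eq. (7). The correlator in Eq. (6) equals $\sum_{a,a'}\kappa_{aa'}$, where

$$
\kappa_{aa'}=\langle\delta O\,K_aK_{a'}\rangle-\langle K_a\rangle\langle\delta O\,K_{a'}\rangle-\langle K_{a'}\rangle\langle\delta O\,K_a\rangle .
$$

A jump has probability at most $p$ given any earlier record, and $|\delta O|\le2$. Each of the three terms is therefore at most $2p^2$ in magnitude, except the first when $a=a'$.

Only connected triples $\{o,a,a'\}$ contribute. At most $\Delta^2$ ordered pairs have both locations in $\mathcal A$. At most $2\Delta^2$ have exactly one location in $\mathcal A$ and the other adjacent to it, and for these one of the last two terms vanishes. Hence

$$
\Big|\big\langle\delta O(\delta N)^2\big\rangle-\sum_{a\in\mathcal A}\langle\delta O\,K_a^2\rangle\Big|\le6p^2\Delta^2+8p^2\Delta^2=14\mu^2 . \tag{S2}
$$

Let $[X;\mathcal S_a]$ be the output expectation of $X$ when the channel at $a$ is replaced by a map $\mathcal S_a$. Let $[X;\mathcal S_a]_*$ be the same with all other channels (1) removed. Put $\tilde O=O-O_*$, so that $\|\tilde O\|\le2$.

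Replace each $\mathcal E_a$ by $s\mathcal E_a$. For $0\le s\le1$ the maps $\mathrm{id}+s\mathcal E_a$ are channels, and only locations in $\mathcal A$ affect $\langle O\rangle$. The first two derivatives of $\langle O\rangle$ in $s$ are thus bounded by $5\mu/2$ and $(5\mu/2)^2$. Since $\mathcal E_a$ has traceless output, Taylor's theorem gives $|\langle O\rangle-O_*|\le5\mu/2$ and

$$
\Big|\langle O\rangle-O_*-\sum_{a\in\mathcal A}[\tilde O;\mathcal E_a]_*\Big|\le\tfrac{25}{8}\mu^2 . \tag{S3}
$$

Next, $\langle\delta O\,K_a^2\rangle=[\delta O;\mathcal J_a]$. Replacing $\delta O$ by $\tilde O$ changes this by at most $5p\mu/2$. At most $2\Delta$ other channels lie in the past of $O$ or $a$. Removing each changes the value by at most $2\cdot p\cdot5p/2$, for a total of $10p\mu$. Therefore

$$
\sum_{a\in\mathcal A}\Big|\langle\delta O\,K_a^2\rangle-[\tilde O;\mathcal J_a]_*\Big|\le\tfrac{25}{2}\mu^2 . \tag{S4}
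$$

Finally, Eq. (S1) gives

$$
\Big|\sum_{a\in\mathcal A}[\tilde O;\mathcal E_a-\mathcal J_a]_*-b\Big|\le p^2\Delta\le\mu^2, \tag{S5}
$$

where

$$
b=-\sum_a(\gamma_a^\downarrow-\gamma_a^\uparrow)\,C_a,\qquad C_a=\big[\tilde O;\tfrac12\{n_i,\cdot\}_a\big]_* . \tag{S6}
$$

Here we used that $\tilde O$ has zero mean in the absence of the channels (1). This removes the constant part of $G_a$ and, with factorization, gives $C_a=0$ for $a\notin\mathcal A$. Adding Eqs. (S2)–(S5) proves Eq. (7), since $14+25/8+25/2+1<31$.

Without the channels (1), the state has $N=N_0$ at all times, so $\sum_iC_{(i,t)}=0$ for each $t$. The input is an eigenstate of each $n_i$, so $C_{(i,0)}=0$. These facts give the stated conditions for $b=0$.

At fixed $n$, records that contain jumps and have $K=0$ occur with probability $\mathcal O(p^2)$. The no-jump map is $\mathrm{id}-\frac12\{G_a,\cdot\}+\mathcal O(p^2)$. After normalization, $O^{(\mathrm{SV})}=O_*+b+\mathcal O(p^2)$, with a remainder that depends on $n$.

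## IV. A bound on cluster sums

The next two sections use a standard type of bound from cluster expansions [17]. Truncated Taylor series in a zero-free disc are also the basis of classical approximation algorithms, including for shallow circuits [18]. We prove the version we need.

**Lemma.** Take a finite graph on $\Lambda\cup\{o\}$ in which every closed neighborhood contains at most $\Delta$ vertices of $\Lambda$. Let $w$ be a complex weight on vertex sets that is multiplicative over connected components, with $w(\emptyset)=1$. For connected $C$, suppose that $|w(C)|\le\lambda^{|C|}$ if $o\notin C$, and $|w(C)|\le c\lambda^{|C|-1}$ if $o\in C$. Define

$$
Z=\sum_{A\subseteq\Lambda}w(A),\qquad Z_o=\sum_{A\subseteq\Lambda}w(A\cup\{o\}).
$$

If $\lambda\le1/(15\Delta)$, then $Z\ne0$ and $|Z_o/Z|\le6c$.

*Proof.* A connected set made of a given vertex and $r$ further vertices of $\Lambda$ has a spanning tree that embeds as a rooted subtree of the $\Delta$-ary tree. The number of such sets is thus at most $\frac1{r+1}\binom{\Delta(r+1)}{r}\le(e\Delta)^r$.

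Let $Z(U)=\sum_{A\subseteq U}w(A)$. We show by induction on $|U|$ that

$$
|Z(U)|\ge e^{-1/\Delta}|Z(U\setminus a)|>0\qquad(a\in U\subseteq\Lambda).
$$

Let $C^+$ be the closed neighborhood of $C$ in $\Lambda$, so that $|C^+|\le\Delta|C|$. Separating the component of $a$ gives

$$
Z(U)=Z(U\setminus a)+\sum_{C\ni a}w(C)\,Z(U\setminus C^+),
$$

with $C\subseteq U$ connected. By induction, $|Z(U\setminus C^+)|\le e^{|C|}|Z(U\setminus a)|$. Since $e^2\lambda\Delta<1/2$,

$$
\Big|\frac{Z(U)}{Z(U\setminus a)}-1\Big|\le\sum_{r\ge0}(e\Delta)^r(e\lambda)^{r+1}\le2e\lambda\le\frac1{e\Delta}\le1-e^{-1/\Delta}.
$$

This closes the induction. Separating the component of $o$ in the same way gives

$$
|Z_o/Z|\le c\sum_{r\ge0}(e\Delta\lambda)^re^{r+1}\le2ec\le6c.\qquad\square
$$

## V. Relaxation to all orders

### A. Uniform rates

We prove Eq. (9), assuming $\Gamma>0$ since otherwise there is nothing to prove. Let $\gamma_t$ be the rate in layer $t$, and define a probability distribution $\pi_t$ by

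$$
\Gamma\pi_t=\gamma_t\prod_{t'<t}(1-\gamma_{t'}).
$$

For $0\le u<1$, consider the same circuit with rates

$$
\gamma_t(u)=\frac{u\pi_t}{1-u\sum_{t'<t}\pi_{t'}},
$$

and let $F(u)$ be its expectation of $O$. Then $F(\Gamma)=\langle O\rangle$ and $F(0)=O_*$.

Consider a record with $k_t$ jumps in layer $t$ and $N_t$ excitations left after that layer. Its contribution to the output depends on $u$ only through the factor

$$
\prod_t\gamma_t(u)^{k_t}[1-\gamma_t(u)]^{N_t}=u^K(1-u)^{N_0-K}\prod_t\pi_t^{k_t}.
$$

Summing over records gives

$$
F(u)=\sum_{K=0}^{N_0}\binom{N_0}{K}u^K(1-u)^{N_0-K}\,o_K . \tag{S7}
$$

The binomial coefficients are fixed by normalization for all $u$. The number $o_K$ is the mean of $O$ given $K$ losses, so it is independent of $u$ and $|o_K|\le1$. In particular $O^{(\mathrm{SV})}=o_0=O_*$.

Inserting $z^K$ in Eq. (S7) at $u=\Gamma$ shows that

$$
f(z)=F\Big(\frac{\Gamma z}{1-\Gamma+\Gamma z}\Big). \tag{S8}
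$$

Weighting shots by $z^K$ is thus equivalent to changing the physical relaxation strength.

Since $F(u)$ is an expectation value in a physical circuit, it does not depend on the input outside $L(o)$. We may set that input to $|0\cdots0\rangle$. The same polynomial $F$ then has the form (S7) with $\nu$ in place of $N_0$, and with new coefficients bounded by one. Differentiating this form $j$ times gives $\nu!/(\nu-j)!$ times an average of $j$th finite differences of those coefficients. Hence

$$
|F^{(j)}(\Gamma)|/j!\le2^j\binom{\nu}{j}.
$$

With $z=1-\tau$, the argument in Eq. (S8) is $\Gamma-\Gamma y(\tau)$, where $y(\tau)=(1-\Gamma)\tau/(1-\Gamma\tau)$. The Taylor coefficients of $y$ are nonnegative. For $R<1/\Gamma$ it follows that

$$
\sum_j|g_j|R^j\le[1+2\Gamma y(R)]^\nu\le\Big(\frac{1+\Gamma R}{1-\Gamma R}\Big)^\nu .
$$

Since $\sum_j(-1)^jg_j=F(0)=O_*$, Eq. (9) follows.

By convexity of its logarithm, $(1+x)/(1-x)\le9^x$ on $[0,1/2]$. For $0<\nu\Gamma\le1/2$, the choice $R=1/(2\nu\Gamma)$ gives the bound $3(2\nu\Gamma)^{k+1}$. If $\nu=0$, then $F$ is constant and the error is zero. For $\Gamma\le1/4$, the choice $R=2$ gives $2^{-k-1}81^{\nu\Gamma}$, so $k=\mathcal O(1+\nu\Gamma+\log(1/\delta))$ suffices for bias $\delta$.

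### B. Arbitrary rates

We prove Eq. (10). The numerator and denominator of Eq. (5) are obtained by replacing each channel with

$$
\mathrm{id}+\mathcal E_a+(z-1)\mathcal J_a .
$$

Expand over the set of locations at which the non-identity part acts. By Sec. I, the resulting weights factorize over components of the location graph. They satisfy the bounds of the Lemma with $c=1$ and $\lambda=(5/2+|z-1|)p$.

If $\mu\le1/75$ and $|z-1|\le1/(30\mu)$, then $\lambda\le1/(15\Delta)$. So $f$ is analytic and bounded by 6 on this disc, which contains $z=0$. Cauchy's estimate gives $|g_j|\le6(30\mu)^j$. Summing over $j>k$ with $30\mu\le2/5$ proves Eq. (10).

## VI. Sampling cost

We construct the estimator and prove Eq. (11). Let $h_i=1-n_i$ and $x=z-1$. Then $z^K=z^{N_0-n}\prod_i(1+xh_i)$. Expanding the product gives $f=Z_o/Z$ on the qubit graph. A connected set $C$ has weight $x^{|C\setminus\{o\}|}M(C)$, where

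$$
M(C)=\Big\langle\prod_{v\in C}h_v\Big\rangle,\qquad h_o:=O .
$$

Only a bounded number of these moments enter $g_0,\dots,g_k$. To see this, give each qubit its own variable $x_i$. The coefficient of a monomial with support $B$ can be computed with $x_i=0$ outside $B$. Components of $B\cup\{o\}$ that do not contain $o$ then cancel between $Z_o$ and $Z$. The coefficient therefore vanishes unless $B\cup\{o\}$ is connected, and it involves only moments with $C\subseteq B\cup\{o\}$. This holds for any values of the $M(C)$.

For $|B|\le k$, the number of moments needed is at most

$$
\sum_{r=0}^k(eV)^r2^{r+1}\le4(2eV)^k .
$$

The estimator $\hat g_j$ is obtained by substituting their sample means $\hat M(C)$ into the series for $Z_o/Z$. Each $B$ carries at most $4^k$ monomials of degree at most $k$, so this takes $N_{\mathrm{meas}}(2V)^{\mathcal O(k)}$ arithmetic operations.

By Hoeffding's inequality and a union bound, Eq. (11) ensures that all these sample means are within $\eta$ of their true values, with probability at least $1-\beta$. On this event, set

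$$
M_\zeta=M+\zeta(\hat M-M)/\eta,\qquad|\zeta|\le1,
$$

leaving the other moments unchanged. Then $|M_\zeta|\le2$. The Lemma applies with $V$ in place of $\Delta$, $c=2$ and $\lambda=2|x|$, provided $|x|\le1/(30V)$. Hence $|g_j(\zeta)|\le12(30V)^j$.

The function $g_j(\zeta)-g_j(0)$ is analytic on the unit disc and vanishes at the origin. The Schwarz lemma at $\zeta=\eta$ gives

$$
|\hat g_j-g_j|\le24\eta(30V)^j .
$$

## VII. Optimality of the quadratic order

In the first circuit, an exchange gate maps $|10\rangle$ to $|\psi\rangle=(|10\rangle+i|01\rangle)/\sqrt2$. The first qubit then passes through Eq. (1) twice, first with $(\gamma^\downarrow,\gamma^\uparrow)=(p,0)$ and then with $(0,p)$. The two contributions to Eq. (S6) cancel, so $b=0$. For $O=n_1-n_2$ we have $O_*=0$. The output is

$$
\rho=(1-p)|\psi\rangle\langle\psi|+\tfrac{p^2}{2}|10\rangle\langle10|+\tfrac p2|11\rangle\langle11|+\tfrac{p(1-p)}2|00\rangle\langle00| .
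$$

Let $\lambda_+>\lambda_-$ be the eigenvalues of its single-excitation block. Their product is $p^2(1-p)/4$, which equals the product of the populations of $|00\rangle$ and $|11\rangle$. Testing the block on the state orthogonal to $|\psi\rangle$ gives $\lambda_-\le p^2/4$.

Consider the distribution with weights $\lambda_+$, $\lambda_-$, $p/2$ and $p(1-p)/2$ on $10$, $01$, $11$ and $00$. By the product identity, its two bits are independent. It arises from $10$ by flips of probability at most $p/2+p^2/4\le p$.

The second circuit has only these preparation errors, so again $b=0$. Its gate is a number-conserving unitary that maps $|10\rangle$ and $|01\rangle$ to the eigenvectors for $\lambda_+$ and $\lambda_-$. Its output is also $\rho$, but

$$
O_*=\frac{p^2/2}{\lambda_+-\lambda_-}\ge\frac{p^2}{2}.
$$

## VIII. Spin symmetry

We prove Eq. (12). Count the preparation of the singlets as a noiseless first layer when defining light cones. Scale each $\mathcal E_a$ by a complex number $s$, let $\rho(s)$ be the output, and define for real $\phi$

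$$
f_\alpha(\phi,s)=\frac{\mathrm{Tr}[Oe^{i\phi S_\alpha}\rho(s)]}{\mathrm{Tr}[e^{i\phi S_\alpha}\rho(s)]}=\sum_{r\ge0}s^rf_{\alpha,r}(\phi).
$$

The left side of Eq. (12) is $f_z+\frac12\sum_\alpha\partial_\phi^2f_\alpha$ at $\phi=0$, $s=1$.

Left multiplication by $e^{i\phi S_\alpha}$ commutes with the gates and fixes the input. Moving it to the input conjugates each $\mathcal E_a$ into a single-qubit map of the same norm, with frequencies $0,\pm1$ in $\phi$. Thus $f_{\alpha,r}$ is a trigonometric polynomial of degree at most $r$, and $f_{\alpha,0}=O_*$.

The Lemma and Cauchy's estimate give $|f_{\alpha,r}|\le6(15\varepsilon\Delta)^r$. By Bernstein's inequality, the second derivative is at most $r^2$ times this bound. All orders $r\ge2$ therefore sum to $\mathcal O(\varepsilon^2\Delta^2)$.

The first-order term is

$$
\mathrm{Tr}\big[\tilde O\,(1-\mathbf S^2/2)\,\rho'(0)\big].
$$

Here $\rho'(0)$ is a linear combination of operators $U\sigma|\psi_t\rangle\langle\psi_t|\sigma'U^\dagger$. The state $|\psi_t\rangle$ is the noiseless singlet after layer $t$, $U$ is the rest of the circuit, and $\sigma,\sigma'\in\{I,X,Y,Z\}$ act on one qubit.

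If $\sigma\ne I$, then $U\sigma|\psi_t\rangle$ has spin one and is annihilated by $1-\mathbf S^2/2$. If $\sigma=I$, the term is $\langle\psi_t|\sigma'U^\dagger\tilde OU|\psi_t\rangle$. For $\sigma'\ne I$ this is an overlap between spin one and spin zero. For $\sigma'=I$ it vanishes by the definition of $O_*$. The first-order term is therefore zero, which proves Eq. (12).

For each $\alpha$, $O$ can be measured together with $S_\alpha$ on its support and the $\alpha$ component of every other spin. Section VI uses only factorization, so its sampling bound applies to each of these three settings.
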